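\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=22truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\ee}{\bm{e}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
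\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\WRT}{WRT}

\begin{document}

\title[Radial limits for arbitrary classes and Lie algebras]{The Radial Limit Conjecture for Non-Generic Classes and for Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the radial limit conjecture of Costantino--Gukov--Putrov for all negative definite plumbed three-manifolds and all non-integral classes. It holds when the Reidemeister torsion is non-zero, and it can fail when the torsion vanishes. In the latter case we recover the Costantino--Geer--Patureau-Mirand invariant as a rescaled radial limit. We extend the limit formula to levels divisible by four and, assuming genericity at a single vertex, to every simple Lie algebra. The same method proves the radial limit formula for the Witten--Reshetikhin--Turaev invariants of these manifolds for every simple Lie algebra.
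\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a weighted tree with vertex set $V$ and negative definite linking matrix $B$. Let $L=\bigcup_{v\in V}L_v\subset S^3$ be its plumbing link, let $M$ be the result of surgery on $L$, and let $m_v\in H_1(M)$ be the class of the meridian of $L_v$. Fix an integer $r\geq2$ with $4\nmid r$ and a class $\omega\in H^1(M,\Q/2\Z)$ with at least one non-integral value. Write $Z_r(M,\omega)$ for the Costantino--Geer--Patureau-Mirand (CGPM) invariant \cite{CGP14}, and $\widehat Z_\frs(M;q)$, $\frs\in\mathrm{Spin}^c(M)$, for the Gukov--Pei--Putrov--Vafa (GPPV) series \cite{GPPV,GM}.

Put $\ee(z)=\exp(2\pi iz)$ and let $\tau$ range over the upper half plane $\bbH$. All limits and expansions as $\tau\to0$ are taken in an arbitrary closed sector $\varepsilon\leq\arg\tau\leq\pi-\varepsilon$. Costantino, Gukov and Putrov consider the combination
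\begin{equation}\label{eq:average}
\widehat Z_r(M,\omega;\tau)\coloneqq\calT(M,\omega)\,\ee(-\Delta\tau)\sum_{\frs}y_r(\omega,\frs)\,\widehat Z_\frs(M;\ee(\tau+1/r)).
\end{equation}
Here $\calT(M,\omega)$ is the Reidemeister torsion, $\Delta$ is a rational number and $y_r(\omega,\frs)$ is a Gauss sum. They are defined in Section~\ref{sec:invariants}.

\begin{conj}[{\cite[Conjecture 1.2]{CGuP}}]\label{conj}
$\lim_{\tau\to0}\widehat Z_r(M,\omega;\tau)=Z_r(M,\omega)$.
\end{conj}

The conjecture is modelled on the corresponding statement for Witten--Reshetikhin--Turaev (WRT) invariants \cite{GPPV}, which goes back to \cite{LZ} and was proved for $\sltwo$ by Murakami \cite{Mu}. Conjecture~\ref{conj} was verified for a family of $Y$-shaped graphs in \cite{CGuP}. The strongest result known to us is due to Misteg\aa rd and Murakami \cite{MM}. They express \eqref{eq:average} as a Gaussian integral and prove the conjecture under the condition
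\begin{equation}\label{eq:allgeneric}
\omega(m_v)\notin\Z/2\Z\quad\text{for every }v\in V.
\end{equation}
This condition is treated in \cite[Section 1.1]{MM} as a normalization, and it does not appear in the statement of \cite[Theorem 1.2]{MM}. It is, however, a restriction. The handle slides which achieve it need not preserve the class of plumbing links, and blow-ups do not change the existing values $\omega(m_v)$. When \eqref{eq:allgeneric} fails, the integrand may have poles through the stationary point. Our first theorem covers every $\omega$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item If $\calT(M,\omega)\neq0$, then Conjecture~\ref{conj} holds for $(M,\omega)$.
\item If $\calT(M,\omega)=0$, then \eqref{eq:average} vanishes identically, but $Z_r(M,\omega)$ need not vanish. Let $\Gamma$ have a central vertex of weight $-2$ and three leaves of weight $-3$, and let $\omega$ take the value $0$ on the central meridian and $2/3$ on the other three. Then $\calT(M,\omega)=0$ and $|Z_r(M,\omega)|=\sqrt r$ for every odd $r\geq3$.
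\end{enumerate}
\end{thm}

So Conjecture~\ref{conj}, and with it the unrestricted statement of \cite[Theorem 1.2]{MM}, is false in general. A simple pair which satisfies the hypothesis of (1) but not \eqref{eq:allgeneric} is the star with weights $(-2;-3,-3,-2)$ and values $(0;2/3,-2/3,0)$.

\subsection{Simple Lie Algebras and Vanishing Torsion}\label{sec:general}
Part (1) is a special case of a theorem for arbitrary root systems. Let $\frg$ be a complex simple Lie algebra of rank $n$, and let $\frh$ be the real span of its roots, with inner product normalized so that short roots have square length $2$. Write $\Phi_+$, $W$ and $\rho$ for the positive roots, the Weyl group and the Weyl vector. Write $\Lambda$, $\Lambda^\vee$ and $P$ for the root, coroot and weight lattices in $\frh$, and put $d_\gamma=\ip{\gamma,\gamma}/2$ for a root $\gamma$. For $\sltwo$ we identify $x\in\R$ with $x\rho\in\frh$, so that $\Lambda=2\Z$ and $\ip{x,y}=xy/2$.

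We consider the CGPM invariant $Z_r(M,\omega)$ in three settings. In each of them $\kappa\coloneqq a/r$, and the quantum parameter is $\ee(\kappa/2)$.
\begin{itemize}
\item[(A)] $\frg=\sltwo$, $a=1$, $r\geq2$, $4\nmid r$, and $\omega\in H^1(M,\frh/\Lambda)$, as above \cite{CGP14}.
\item[(B)] $\frg=\sltwo$, $a=1$, $4\mid r$, and $\omega$ is a $\bbC/2\Z$-spin structure \cite{BCGP14}.
\item[(C)] $\frg$ is arbitrary, $a=2$, $r\geq3$ is odd and prime to every $d_\gamma$, and $\omega\in H^1(M,\frh/\Lambda)$ \cite{CGP14,DGP}.
\end{itemize}
The structure $\omega$ is encoded by a vector of \emph{degrees} $\tilde\omega\in\frh^V$, defined modulo $\Lambda^V$. In (A) and (C) we have $\tilde\omega_v=\omega(m_v)$ and $B\tilde\omega\in\Lambda^V$. In (B) it is the characteristic vector of \cite{BCGP14}, which satisfies $(B\tilde\omega)_v\equiv B_{vv}\bmod2$. Call $\alpha\in\frh$ \emph{generic} if $a\ip{\gamma,\alpha}\notin\Z$ for all $\gamma\in\Phi_+$. Whenever CGPM invariants are discussed, we assume that
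\begin{equation}\label{eq:onegeneric}
\tilde\omega_u\text{ is generic for at least one vertex }u.
\end{equation}
In (A) and (B) this just says that $\omega$ is not integral. For $\gamma\in\Phi_+$ let $\chi_\gamma$ be the character of $H_1(M)$ with $\chi_\gamma(m_v)=\ee(a\ip{\gamma,\tilde\omega_v})$. The torsion $\calT(M,\omega)$ is non-zero exactly when $H^1(M,\bbC_{\chi_\gamma})=0$ for all $\gamma$.

Park's series $\widehat Z_\frs$ for $\frg$ \cite{Park} is the mean of series $\widehat Z^\nu_\frs$, where $\nu\in W^V$ selects a Weyl chamber at each vertex (Definition~\ref{def:GPPV}). Set
\begin{equation}\label{eq:Y}
\begin{split}
\widehat Y^\nu_r(M,\omega;\tau)&\coloneqq\ee(-\Delta\tau)\sum_\frs y_r(\omega,\frs)\,\widehat Z^\nu_\frs(M;\ee(\tau+\kappa)),\\
\widehat Z_r(M,\omega;\tau)&\coloneqq\calT(M,\omega)\,|W|^{-|V|}\sum_{\nu\in W^V}\widehat Y^\nu_r(M,\omega;\tau).
\end{split}
\end{equation}
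In setting (A) the second function is \eqref{eq:average}.

\begin{thm}\label{thm:general}
In each of the settings \textup{(A)}, \textup{(B)} and \textup{(C)}, assume \eqref{eq:onegeneric} and $\calT(M,\omega)\neq0$. Then there are complex numbers $\widehat Z_{\omega,r,l}$ such that
\[
\widehat Z_r(M,\omega;\tau)\sim Z_r(M,\omega)+\sum_{l\geq1}\widehat Z_{\omega,r,l}\,(2\pi i\tau)^l\qquad(\tau\to0).
\]
Each function $\calT(M,\omega)\widehat Y_r^\nu(M,\omega;\tau)$ has this same expansion.
\end{thm}

In rank one there is a corrected form of the conjecture, which needs no hypothesis on the torsion.

\begin{thm}\label{thm:degenerate}
In setting \textup{(A)} or \textup{(B)}, let $\omega$ be non-integral and put $N=\sum_{v:\,\tilde\omega_v\in\Z}(\deg v-2)$. Then $N\geq0$, with equality if and only if $\calT(M,\omega)\neq0$. For every $\nu\in\{\pm1\}^V$,
\[
\lim_{\tau\to0}\,(-ir^2\tau)^{N/2}\,\widehat Y^\nu_r(M,\omega;\tau)=C_\nu\,Z_r(M,\omega),
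\]
where the constant $C_\nu$, given in \eqref{eq:Cnu}, is non-zero and independent of $r$.
\end{thm}

The method also applies to WRT invariants. Let $h^\vee$ be the dual Coxeter number of $\frg$, and normalize the invariant at level $k\geq1$ by $\WRT^\frg_k(S^3)=1$. The Weyl denominator $D$ is defined in \eqref{eq:D}.

\begin{thm}\label{thm:WRT}
Let $\frg$ be any simple Lie algebra and put $r=(k+h^\vee)\max_\gamma d_\gamma$. For every negative definite plumbed manifold $M$,
\[
\WRT^\frg_k(M)=\frac{|\det B|^{-n/2}}{|W|\,D(\rho/r)}\lim_{\tau\to0}\sum_{y,\frs}\ee\Bigl(-\frac r2\ip{y,B^{-1}y}-\ip{y,B^{-1}\frs}\Bigr)\widehat Z_\frs(M;\ee(\tau+1/r)),
\]
where $y$ runs over $(\Lambda^\vee)^V/B(\Lambda^\vee)^V$.
\end{thm}

A decomposition of this kind was derived heuristically in \cite[Appendix A]{Park}. To our knowledge it had been proved only for $\sltwo$ \cite{Mu}, and for Seifert fibered homology spheres with $\frg$ simply laced \cite{MT}.

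The proofs start from the integral representation of \cite{MM}, which we extend to $\frg$. We integrate out the vertices one at a time, from the leaves towards $u$. A branch on which $\chi_\gamma$ is trivial produces a series which is odd under affine reflections in $\gamma$, and its zeros cancel the poles at the next vertex. To identify the limit we deform $\omega$ in the complement of one knot.

\begin{rem}
We record the origin of the ingredients and the scope of the results.
\begin{itemize}
\item Removing poles by pruning the tree is the idea of \cite{Mu}, where it is used for $\sltwo$ WRT invariants. Here we prune the Gaussian integral and the Gauss sum together, keeping track of each root separately. Affine Weyl symmetry is a standard tool for WRT invariants; see \cite{Le}.
\item The direction in which we deform $\omega$ is the one used by N\'emethi and Nicolaescu \cite{NN} to regularize the torsion. The stabilization argument comes from \cite{CGP14}. One-sided versions of the $\sltwo$ series occur in \cite{AJK}.
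\item The possibility that $\calT=0$ while $Z_r\neq0$ is raised in \cite[Section 1]{CGuP}, where it is taken as a sign that some $\widehat Z_\frs$ diverges. In our example every $\widehat Z_\frs$ has a finite limit (Remark~\ref{rem:finite}).
\item In setting (C) we make no claim when the torsion vanishes or when \eqref{eq:onegeneric} fails.
\end{itemize}
\end{rem}

\subsection{Organization}
Section~\ref{sec:invariants} defines the invariants and constants. Section~\ref{sec:asymptotics} contains two lemmas on Gaussian integrals with poles. Section~\ref{sec:proofs} relates both sides of the conjecture to one generating function, carries out the pruning and deduces the theorems.

\section{Quantum Invariants}\label{sec:invariants}

We extend $\ip{\,,}$ bilinearly to $\frh_\bbC$ and to $\frh_\bbC^V$, and write $|x|^2=\ip{x,x}$ for vectors. The Hermitian norm is denoted by $\|x\|$. Note that $\Lambda$ is an even lattice contained in $\Lambda^\vee$, and that $\ip{\gamma,P}\subset d_\gamma\Z$ for each root $\gamma$.

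\subsection{The GPPV Invariant}
For $y\in\frh_\bbC$ and $x\in\frh_\bbC^V$ put
\begin{equation}\label{eq:D}
D(y)\coloneqq\prod_{\gamma\in\Phi_+}2i\sin\pi\ip{\gamma,y}=\sum_{w\in W}\det(w)\,\ee(\ip{w\rho,y}),\qquad F(x)\coloneqq\prod_{v\in V}D(x_v)^{2-\deg v}.
\end{equation}
The function $D$ is $\Lambda^\vee$-periodic, and it satisfies $D(wy)=\det(w)D(y)$ and $D(y+\rho)=\pm D(y)$. For $\nu\in W^V$ and $\varepsilon>0$ define the contour
\[
\Upsilon_\nu\coloneqq\frh^V+i\varepsilon(\nu_v\rho)_{v\in V}.
\]
Put $\delta=((2-\deg v)\rho)_v$. Expanding the negative powers in \eqref{eq:D} as geometric series gives
\begin{equation}\label{eq:Fourier}
F(x)=\sum_{\ell\in\delta+\Lambda^V}F^\nu_\ell\,\ee(\ip{\ell,x}),
\end{equation}
absolutely and uniformly on $\Upsilon_\nu$. The $F_\ell^\nu$ are integers of polynomial growth, independent of $\varepsilon$.

\begin{dfn}[{\cite{GPPV}, \cite[Definition 2.2]{Park}}]\label{def:GPPV}
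Let $\Delta=-(3|V|+\tr B)|\rho|^2/2$. For $\frs\in(\delta+\Lambda^V)/B\Lambda^V$ set
\[
\widehat Z^\nu_\frs(M;q)\coloneqq q^\Delta\sum_{\ell\in\frs}F^\nu_\ell\,q^{-\ip{\ell,B^{-1}\ell}/2},\qquad\widehat Z_\frs\coloneqq|W|^{-|V|}\sum_{\nu\in W^V}\widehat Z^\nu_\frs .
\]
If $q=\ee(z)$, then $q^c$ means $\ee(cz)$.
\end{dfn}

The mean over $\nu$ is the principal value of the cited definitions. For $\sltwo$ the labels $\frs$ are the $\mathrm{Spin}^c$ structures of $M$.

\subsection{The CGPM Invariant}
We use the following facts. They are found in \cite{CGP14} for (A), in \cite{BCGP14} for (B), and in \cite{DGP} and \cite[Section 3.1]{DR} for (C). A generic color $\alpha$ stands for the simple projective module of highest weight $\alpha+(r-1)\rho$, and its degree is the class of this weight modulo $\Lambda$. Its modified dimension and its twist are
\[
\sfd(\alpha)=D(\kappa\alpha)/D(a\alpha),\qquad\sft(\alpha)=\ee\bigl(\kappa(|\alpha|^2-(r-1)^2|\rho|^2)/2\bigr).
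\]
The Kirby color of a generic degree is $\sum\sfd(\alpha)[\alpha]$, where $\alpha$ runs over representatives modulo $r\Lambda$ of the colors of that degree.

\begin{itemize}
\item[(Z1)] There is an invariant $Z_r(T)$ of non-empty framed oriented links $T\subset S^3$ with generic colors. It is continuous in the colors, and equals $\sfd(\alpha)$ on the zero-framed unknot of color $\alpha$. Raising the framing of a component of color $\alpha$ by one multiplies it by $\sft(\alpha)$. Adding a zero-framed positive meridian of color $\beta$ to such a component multiplies it by $\ee(\kappa\ip{\alpha,\beta})/\sfd(\alpha)$.
\item[(Z2)] It extends to a diffeomorphism invariant $Z_r(M',T,\omega')$ of such links in closed manifolds, where $\omega'$ is a structure on $M'\setminus T$ compatible with the degrees of the colors. The meridian rule of (Z1) remains valid. Suppose that $M'$ is surgery on a negative definite link $L'$ with $j$ components, all of generic degree. Then $Z_r(M',T,\omega')=\Delta_-^{-j}Z_r(L'\cup T)$, where $L'$ carries Kirby colors.
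\item[(Z3)] Let $u$ be as in \eqref{eq:onegeneric}, let $M'$ be surgery on $L\setminus L_u$, and let $K_\alpha\subset M'$ be the knot $L_u$ with color $\alpha$. Then $Z_r(M,\omega)=\Delta_-^{-1}\sum_\alpha\sfd(\alpha)Z_r(M',K_\alpha,\omega)$, summed over the terms of a Kirby color of degree $\tilde\omega_u$.
\end{itemize}
Here $\Delta_-\neq0$ is the stabilization coefficient, that is, the factor produced by a blow-up along a Kirby-colored meridian of framing $-1$. In (A) it is $\ee(3/4r)\sqrt r$ times $i$, $1-i$ or $-1$, according as $r\equiv1,2$ or $3\bmod4$. In (A) our normalization is that of \cite{CGuP,MM}. Other conventions change $Z_r(M,\omega)$ by a non-zero factor independent of $(M,\omega)$.

Fact (Z3) is the surgery property; compare \cite[Proposition 4.9]{BCGP16}. It follows from the definition of the invariant by stabilization. Perform a generic stabilization along $m_u$, add a meridian of sufficiently generic color to one of the new components, and slide this meridian over each $L_v$ with $v\neq u$. The resulting diagram computes both sides of (Z3), and the identity is the expansion of the Kirby color on $L_u$.

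\subsection{Constants}\label{sec:constants}
\subsubsection*{Gauss sums}
Let $\kappa=a/r$ for any positive integers $a$ and $r$. For $\alpha\in\frh^V$ put $\theta(\alpha)\coloneqq\ee(\kappa\ip{\alpha,B\alpha}/2)$. This function is $r\Lambda^V$-periodic on $B^{-1}P^V$. Given $\mu\in B^{-1}P^V$, put $A_v=\mu_v+\Lambda$, choose a set $\bar A_v$ of representatives of $A_v/r\Lambda$, and put $\bar A=\prod_v\bar A_v$. Define
\begin{equation}\label{eq:G}
G_\mu(x)\coloneqq\sum_{\alpha\in\bar A}\theta(\alpha)F(\kappa\alpha+x),\qquad c_\mu(\ell)\coloneqq\sum_{\alpha\in\bar A}\theta(\alpha+B^{-1}\ell)\quad(\ell\in P^V).
\end{equation}
Neither depends on the representatives, and $c_\mu$ is $B\Lambda^V$-periodic. In the settings (A)--(C) we take $\mu_v=\tilde\omega_v+(r-1)\rho$ and define
\[
\lambda\coloneqq\Delta_-^{-|V|}\,\ee\bigl(-\kappa(r-1)^2|\rho|^2\tr B/2\bigr),\qquad y_r(\omega,\frs)\coloneqq\lambda\,\ee(-\kappa\Delta)\,c_\mu(\frs).
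\]

In (A) this sum is evaluated by Gauss reciprocity in \cite[Sections 3.1--3.4]{CGuP}. That computation is finite, and it uses no property of $\tilde\omega$ except $B\tilde\omega\in2\Z^V$. If $\frs$ is determined by $b\in H=H_1(M)$ and a spin structure $s$, the result is
\[
y_r(\omega,\frs)=
\begin{dcases}
-\frac{\ee(\mp\mathrm{Ro}(M,s)/4)}{|H|}\sum_{f,g\in H}\ee\Bigl(-\tfrac{r\mp1}4\lk(g,g)+\lk(g,\pm f-b)\pm\lk(f,f)-\tfrac{\omega(g)}2\Bigr),\\
|H|^{-1/2}\sum_{g\in H}\ee\Bigl(-\tfrac r4q_s(g)-\lk(g,b)-\tfrac{\omega(g)}2\Bigr),
\end{dcases}
\]
for $r\equiv\pm1$ and $r\equiv2\bmod4$ respectively. Here $\mathrm{Ro}$ is the Rokhlin invariant, $\lk$ is the linking form and $q_s$ is its quadratic refinement. Thus $\calT(M,\omega)y_r(\omega,\frs)$ is the coefficient $c^{\mathrm{CGP}}_{\omega,\frs}$ of \cite[Conjecture 1.2]{CGuP}.

\subsubsection*{The rooted tree}
Choose a root $u\in V$. In (A)--(C) it is a vertex satisfying \eqref{eq:onegeneric}. Write $w^+$ for the parent of $w\neq u$, and $\Gamma_w$ for the subtree formed by $w$ and its descendants. Starting from the leaves, define $b_w\coloneqq-B_{ww}-\sum_{v^+=w}1/b_v$. These numbers are the pivots of the positive definite matrix $-B$. So they are positive, their product is $|\det B|$, and
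\begin{equation}\label{eq:squares}
-\ip{x,Bx}=\sum_{w\in V}b_w\,|x_w-x_{w^+}/b_w|^2,\qquad x_{u^+}\coloneqq0.
\end{equation}
Define $p\in\Q_{>0}^V$ by $p_u=1/b_u$ and $p_w=p_{w^+}/b_w$, and write $p\rho=(p_v\rho)_v$. Then
\begin{equation}\label{eq:Bp}
(Bp)_u=-1,\qquad(Bp)_w=0\quad(w\neq u).
\end{equation}

Let $\chi$ be a character of $H_1(M)$ with $\chi(m_u)\neq1$. Let $U_\chi$ be the set of $w$ such that $\chi(m_v)\neq1$ for some $v\in\Gamma_w$. It is a subtree containing $u$. If $v\in U_\chi$ and $\chi(m_v)=1$, then $v$ has at least one child in $U_\chi$, and we let $N_v+1$ be the number of such children. For all other vertices put $N_v=0$.

\begin{lem}\label{lem:count}
If $v\in U_\chi$ and $\chi(m_v)=1$, then $v$ has $\deg v-2-N_v$ children outside $U_\chi$. Moreover
\[
N(\chi)\coloneqq\sum_{v:\,\chi(m_v)=1}(\deg v-2)=\sum_{v\in V}N_v\geq0 .
\]
\end{lem}

\begin{proof}
Such a vertex is not the root, so it has $\deg v-1$ children. This gives the first claim. The complement of $U_\chi$ is the disjoint union of the trees $\Gamma_w$ with $w\notin U_\chi$ and $w^+\in U_\chi$. Each of them contributes $\sum_{v\in\Gamma_w}(\deg v-2)=-1$ to $N(\chi)$. The relation $\sum_vB_{wv}m_v=0$ forces $\chi(m_{w^+})=1$. So we may add the contribution of $\Gamma_w$ to that of $w^+$, and the first claim gives the formula.
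\end{proof}

\subsubsection*{The torsion}
In (A)--(C) put $\calT(s)\coloneqq F(a\tilde\omega+as\,p\rho)^{-1}$. The sine indexed by $(\gamma,v)$ in this product vanishes at $s=0$ if and only if $\chi_\gamma(m_v)=1$, and the zero is then simple. Hence
\begin{equation}\label{eq:order}
\operatorname{ord}_{s=0}\calT(s)=\sum_{\gamma\in\Phi_+}N(\chi_\gamma)\geq0,
\end{equation}
and we set $\calT(M,\omega)\coloneqq\lim_{s\to0}\calT(s)$. By \cite[Theorem 5.7]{NN}, the limit $\lim_{z\to1}\prod_v(z^{p_v}\chi(m_v)-1)^{\deg v-2}$ is the Reidemeister--Turaev torsion of $M$ twisted by $\chi$, for the canonical $\mathrm{Spin}^c$ structure. So $\calT(M,\omega)$ is the product of the torsions of the $\chi_\gamma$ and of the phase $\ee(a\ip{\delta,\tilde\omega})$, which makes it symmetric under $\omega\mapsto-\omega$. In (A) this is the torsion $\calT(M,[\omega])$ of \cite{CGuP,MM}.

\section{Tools from Asymptotic Analysis}\label{sec:asymptotics}

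Put $t=-i\tau$, so that $t$ stays in a closed sector of the right half plane. Powers of $t$ are principal. We write $f\sim\sum_kf_kt^{k/2}$ if $f-\sum_{k<K}f_kt^{k/2}=O(|t|^{K/2})$ for every $K$. Define
\[
E^\nu_t[f]\coloneqq|\det B|^{n/2}\,t^{-n|V|/2}\int_{\Upsilon_\nu}\exp\bigl(\pi\ip{x,Bx}/t\bigr)f(x)\,dx .
\]
For all integrands used below, this is independent of $\varepsilon$ by Cauchy's theorem. The Fourier transform of a Gaussian gives
\begin{equation}\label{eq:Gauss}
E^\nu_t[\ee(\ip{\ell,x})]=\exp(\pi t\ip{\ell,B^{-1}\ell})=\ee(-\tau\ip{\ell,B^{-1}\ell}/2)\qquad(\ell\in\frh^V).
\end{equation}

\begin{dfn}
Let $\calR$ be the ring of formal power series in $t$ and in the coordinates of $x\in\frh^V_\bbC$, with all the linear forms $\ip{\gamma,x_v}$ inverted. Give $x$ degree $1$ and $t$ degree $2$. Each $f\in\calR$ is a formal sum $\sum_{k\geq k_0}f_k$ of homogeneous rational functions. Put
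\[
\calE^\nu(f)\coloneqq\sum_kE_t^\nu[f_k]\in\bbC((t^{1/2})),\qquad f|_p\coloneqq f(s\,p\rho,0)\in\bbC((s)).
\]
\end{dfn}

The first series makes sense because $E^\nu_t[f_k]=t^{k/2}E^\nu_1[f_k(\cdot,1)]$. This holds for $t>0$ by rescaling, and in general by analytic continuation. The second makes sense because $p_v\ip{\gamma,\rho}\neq0$.

\begin{lem}\label{lem:asymptotic}
Let $y\in\frh^V$ and $f(x)=F(y+x)$. Then the germ of $f$ at $0$ lies in $\calR$, and $E_t^\nu[f]\sim\calE^\nu(f)$.
\end{lem}

\begin{proof}
Let $\Pi=\prod_{v,\gamma}\ip{\gamma,x_v}^{\max(\deg v-2,0)}$, and let $m$ be its degree. Then $\Pi f$ is holomorphic on a ball $\|x\|<2R$, which proves the first claim.

Take $\varepsilon=|t|^{1/2}\leq1$. On $\Upsilon_\nu$ the numbers $|\operatorname{Im}\ip{\gamma,x_v}|$ are bounded above, and bounded below by $\varepsilon$. Since $|\sin z|\geq|\operatorname{Im}z|$, both $f$ and $1/\Pi$ are $O(\varepsilon^{-m})$ there. For $K\geq0$ we obtain
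\[
\Bigl|f(x)-\sum_{k<K}f_k(x)\Bigr|\leq C\varepsilon^{-m}\|x\|^{K+m}\qquad(x\in\Upsilon_\nu),
\]
with $C$ independent of $\varepsilon$. Indeed, for $\|x\|\leq R$ this is Taylor's theorem for $\Pi f$, and for $\|x\|\geq R$ each term satisfies the bound separately.

Substitute $x=\varepsilon(\xi+i(\nu_v\rho)_v)$ with $\xi\in\frh^V$. The bound becomes $O(\varepsilon^K(1+\|\xi\|)^{K+m})$. The measure defining $E^\nu_t$ is bounded by $C'e^{-c\|\xi\|^2}d\xi$, where $C'$ and $c>0$ are uniform in the sector. So the remainder contributes $O(|t|^{K/2})$.
\end{proof}

Let $\calO$ be the ring of formal power series in $t$ and in the coordinates of a single vector $x\in\frh_\bbC$. With $\nabla^2$ the Laplacian of $\frh$, define $\calH_w\colon\calO\to\calO$ by
\[
(\calH_wg)(x,t)\coloneqq\Bigl(\exp\Bigl(\frac{t\nabla^2}{4\pi b_w}\Bigr)g\Bigr)(x/b_w,t).
\]
This operator commutes with the action of $W$.

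\begin{lem}\label{lem:integrate}
Let $w\in V$ and $g\in\calO$, and let $h\in\calR$ be independent of the $x_v$ with $v\in\Gamma_w$. Then $h\cdot g(x_w,t)$ and $h\cdot(\calH_wg)(x_{w^+},t)$ have the same image under $\calE^\nu$. If $w\neq u$, they also have the same image under $|_p$.
\end{lem}

\begin{proof}
Since $\calH_w$ preserves degrees, we may assume that $h$ is homogeneous and that $g$ is a polynomial. For $b>0$ and $z\in\frh_\bbC$ we have
\[
(b/t)^{n/2}\int\exp(-\pi b|x-z|^2/t)\,g(x)\,dx=\bigl(\exp(t\nabla^2/4\pi b)g\bigr)(z),
\]
where the integral is over any translate of $\frh$. Insert \eqref{eq:squares} in $E^\nu_t$ and integrate over the variables of $\Gamma_w$, children before parents. Each descendant of $w$ contributes the factor $1$. For both integrands, the integral over $x_w$ then gives $h\cdot(\calH_wg)(x_{w^+},t)$. The last claim follows from $p_w=p_{w^+}/b_w$.
\end{proof}

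\section{Proofs}\label{sec:proofs}

\subsection{The Generating Function}
The function $G_\mu$ of \eqref{eq:G} governs both sides of the conjecture. The first proposition extends the integral representation of \cite{MM}.

\begin{prop}\label{prop:integral}
For all $\kappa=a/r$, $\mu\in B^{-1}P^V$ and $\nu\in W^V$,
\[
\sum_\frs c_\mu(\frs)\,\widehat Z^\nu_\frs(M;\ee(\tau+\kappa))=\ee(\Delta(\tau+\kappa))\,E^\nu_t[G_\mu].
\]
In particular $\widehat Y^\nu_r(M,\omega;\tau)=\lambda E^\nu_t[G_\mu]$ in the settings \textup{(A)--(C)}.
\end{prop}

\begin{proof}
We have $\theta(\alpha)\ee(\kappa\ip{\ell,\alpha})=\theta(\alpha+B^{-1}\ell)\,\ee(-\kappa\ip{\ell,B^{-1}\ell}/2)$. So \eqref{eq:Fourier} gives
\[
G_\mu(x)=\sum_{\ell\in\delta+\Lambda^V}F^\nu_\ell\,c_\mu(\ell)\,\ee(-\kappa\ip{\ell,B^{-1}\ell}/2)\,\ee(\ip{\ell,x}),
\]
absolutely and uniformly on $\Upsilon_\nu$. Apply \eqref{eq:Gauss} term by term, and group the terms by the class of $\ell$ modulo $B\Lambda^V$.
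\end{proof}

If some degree is not generic, the surgery formula cannot be applied to $L$. The next proposition replaces it.

\begin{prop}\label{prop:CGP}
In the settings \textup{(A)--(C)}, under \eqref{eq:onegeneric},
\[
Z_r(M,\omega)=\lambda\lim_{s\to0}\sum_{\alpha\in\bar A}\theta(\alpha)\prod_{v\in V}\sfd(\alpha_v+sp_v\rho)^{2-\deg v}=\lambda\lim_{s\to0}\calT(s)\,G_\mu(\kappa s\,p\rho).
\]
\end{prop}

\begin{proof}
Since $\sum_v(2-\deg v)=2$, the function $F$ is unchanged when $\rho$ is added to all its arguments. It is also $\Lambda^V$-periodic. Hence $F(a\alpha+as\,p\rho)^{-1}=\calT(s)$ for $\alpha\in\bar A$, and the two expressions under the limits agree.

Let $M'$ and $K$ be as in (Z3), and let $s$ be real and small. By \eqref{eq:Bp}, adding $s\,p\rho$ to $\tilde\omega$ does not change $(B\tilde\omega)_v$ for $v\neq u$. So the degrees $\tilde\omega+s\,p\rho$ define a structure $\omega_s$ on $M'\setminus K$. For $\alpha_u\in\bar A_u$ put
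\[
\phi(\alpha_u,s)\coloneqq\Delta_-^{-1}\,\sfd(\alpha_u+sp_u\rho)\,Z_r(M',K_{\alpha_u+sp_u\rho},\omega_s).
\]

We claim that $\phi$ is continuous at $s=0$. Add to $K$ a meridian of generic color $\beta$. This multiplies $\phi$ by a continuous non-zero factor. Slide the meridian once over each $L_v$ with $v\neq u$. This is an isotopy in $M'$, and it changes the degree of $L_v$ by $\pm\beta$ modulo $P$. Choose $\beta$ so that all the new degrees are generic at $s=0$; this excludes only countably many hyperplanes. They are then generic for all small $s$. Now (Z2) expresses $\phi$ through the invariants of one fixed link in $S^3$, whose colors are generic and continuous in $s$. The claim follows from (Z1).

For small $s\neq0$ every degree $\tilde\omega_v+sp_v\rho$ is generic, since $p_v\ip{\gamma,\rho}\neq0$. So (Z2) applies to $L\setminus L_u$ itself. The link $L$ is built from an unknot by adding meridians and changing framings, and (Z1) gives
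\[
\phi(\alpha_u,s)=\lambda\sum_{\alpha_v\in\bar A_v,\ v\neq u}\theta(\alpha+s\,p\rho)\prod_{v\in V}\sfd(\alpha_v+sp_v\rho)^{2-\deg v}.
\]
By \eqref{eq:Bp},
\[
\theta(\alpha+s\,p\rho)=\theta(\alpha)\,\ee\bigl(-\kappa s\ip{\alpha_u,\rho}-\kappa s^2p_u|\rho|^2/2\bigr).
\]
The last factor depends only on $\alpha_u$ and $s$, and it tends to $1$. Divide by it, sum over $\alpha_u$ and let $s\to0$. The left side tends to $\sum_{\alpha_u}\phi(\alpha_u,0)$, which is $Z_r(M,\omega)$ by (Z3).
\end{proof}

\subsection{Pruning the Tree}
In this subsection $\kappa=a/r$, $\mu\in B^{-1}P^V$ and the root $u$ are arbitrary. For $\gamma\in\Phi_+$ and $k\in\Z$, the reflection in the hyperplane $\kappa\ip{\gamma,\alpha}=k$ is
\[
\sigma(\alpha)=\alpha-j(\alpha)\gamma,\qquad j(\alpha)=(\ip{\gamma,\alpha}-k/\kappa)/d_\gamma .
\]
Its linear part is the reflection $s_\gamma\in W$. Let $R_{v,\gamma}$ be the set of these reflections for which $j$ is integral at one point of $A_v$, or equivalently at all points. They preserve $A_v$ and permute $A_v/r\Lambda$. Observe that
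\begin{equation}\label{eq:fixed}
\text{if $\alpha\in A_v$ and $\kappa\ip{\gamma,\alpha}\in\Z$, then some $\sigma\in R_{v,\gamma}$ fixes $\alpha$.}
\end{equation}

\begin{dfn}
A vertex $v$ is \emph{$\gamma$-critical} if $R_{v,\gamma}\neq\emptyset$, that is, if $a\ip{\gamma,\mu_v}\in r\Z+ad_\gamma\Z$. A subtree is $\gamma$-critical if all its vertices are. A vertex $v$ is \emph{tame} if, for each $\gamma$ such that $v$ is $\gamma$-critical, it has at least $\deg v-2$ children $w$ with $\Gamma_w$ $\gamma$-critical.
\end{dfn}

\begin{lem}\label{lem:reflection}
Let $\sigma\in R_{v,\gamma}$, $\sigma'\in R_{w,\gamma}$, $\alpha\in A_v$ and $\beta\in A_w$. Then
\[
\kappa\ip{\sigma\alpha,\sigma'\beta}\equiv\kappa\ip{\alpha,\beta},\qquad\kappa|\sigma\alpha|^2/2\equiv\kappa|\alpha|^2/2\pmod\Z,
\]
and $D(\kappa\sigma\alpha+s_\gamma x)=-D(\kappa\alpha+x)$.
\end{lem}

\begin{proof}
There are integers $j,k,j',k'$ with $\sigma\alpha=\alpha-j\gamma$, $\sigma'\beta=\beta-j'\gamma$, $\kappa\ip{\gamma,\alpha}=k+\kappa d_\gamma j$ and $\kappa\ip{\gamma,\beta}=k'+\kappa d_\gamma j'$. Expanding, we find
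\[
\kappa\ip{\sigma\alpha,\sigma'\beta}=\kappa\ip{\alpha,\beta}-j'k-jk',\qquad\kappa|\sigma\alpha|^2/2=\kappa|\alpha|^2/2-jk .
\]
Finally $\kappa\sigma\alpha=s_\gamma(\kappa\alpha)+k\gamma/d_\gamma$, and $\gamma/d_\gamma\in\Lambda^\vee$.
\end{proof}

Starting from the leaves, define for $\alpha\in A_w$, and for $\beta\in A_{w^+}$ if $w\neq u$,
\begin{align}
g_w(\alpha;x,t)&\coloneqq\ee(\kappa B_{ww}|\alpha|^2/2)\,D(\kappa\alpha+x)^{2-\deg w}\prod_{v^+=w}f_v(\alpha;x,t),\label{eq:g}\\
f_w(\beta;x,t)&\coloneqq\sum_{\alpha\in\bar A_w}\ee(\kappa\ip{\alpha,\beta})\,(\calH_wg_w)(\alpha;x,t).\label{eq:f}
\end{align}
The second line is defined only if every $g_w(\alpha)$ lies in $\calO$. The next proposition gives a condition for this, and it is the key step of the paper.

\begin{prop}\label{prop:odd}
Suppose that all vertices of $\Gamma_w$ are tame.
\begin{enumerate}
\item We have $g_w(\alpha)\in\calO$ for all $\alpha\in A_w$.
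\item If $w\neq u$ and $\Gamma_w$ is $\gamma$-critical, then for all $\sigma\in R_{w,\gamma}$ and all $\sigma'\in R_{w^+,\gamma}$ respectively,
\[
g_w(\sigma\alpha;s_\gamma x,t)=-g_w(\alpha;x,t),\qquad f_w(\sigma'\beta;s_\gamma x,t)=-f_w(\beta;x,t).
\]
\end{enumerate}
\end{prop}

\begin{proof}
By induction, assume both claims for the children of $w$.

(1) Up to a unit of $\calO$, the series $D(\kappa\alpha+x)$ is the product of the forms $\ip{\gamma,x}$ over the $\gamma\in\Phi_+$ with $\kappa\ip{\gamma,\alpha}\in\Z$. Fix such a root. By \eqref{eq:fixed}, some element of $R_{w,\gamma}$ fixes $\alpha$. Since $w$ is tame, it has at least $\deg w-2$ children $v$ with $\Gamma_v$ $\gamma$-critical. For each of them $f_v(\alpha;x,t)$ is odd under $s_\gamma$, by (2), and is therefore divisible by $\ip{\gamma,x}$. Distinct positive roots give non-associate primes of the factorial ring $\calO$. So all denominators in \eqref{eq:g} cancel.

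(2) The vertex $w$ has $\deg w-1$ children, and (2) applies to each. By Lemma~\ref{lem:reflection}, the substitution $(\alpha,x)\mapsto(\sigma\alpha,s_\gamma x)$ multiplies \eqref{eq:g} by $(-1)^{2-\deg w}(-1)^{\deg w-1}=-1$.

Next let $\eta\in\Lambda$. For a child $v$ of $w$, formula \eqref{eq:f} gives $f_v(\alpha+r\eta)=\ee(a\ip{\mu_v,\eta})f_v(\alpha)$. Hence replacing $\alpha$ by $\alpha+r\eta$ multiplies the summand of \eqref{eq:f} by $\ee(a\ip{(B\mu)_w,\eta})=1$. We may therefore choose $\sigma\in R_{w,\gamma}$, which is non-empty, and sum over $\sigma\bar A_w$ instead of $\bar A_w$. This gives
\[
f_w(\sigma'\beta;s_\gamma x,t)=\sum_{\alpha\in\bar A_w}\ee(\kappa\ip{\sigma\alpha,\sigma'\beta})\,(\calH_wg_w)(\sigma\alpha;s_\gamma x,t)=-f_w(\beta;x,t).
\]
The last step uses Lemma~\ref{lem:reflection}, the oddness of $g_w$, and the fact that $\calH_w$ commutes with $s_\gamma$.
\end{proof}

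\begin{prop}\label{prop:prune}
Let $U$ be a subtree containing $u$, and suppose that all vertices outside $U$ are tame. Define $G_U\in\calR$ by
\begin{equation}\label{eq:GU}
\sum_{\alpha\in\prod_{v\in U}\bar A_v}\ee\Bigl(\frac\kappa2\sum_{v,w\in U}B_{vw}\ip{\alpha_v,\alpha_w}\Bigr)\prod_{v\in U}\Bigl[D(\kappa\alpha_v+x_v)^{2-\deg v}\prod_{w\notin U,\ w^+=v}f_w(\alpha_v;x_v,t)\Bigr].
\end{equation}
Then $E^\nu_t[G_\mu]\sim\calE^\nu(G_U)$ and $G_\mu|_p=G_U|_p$.
\end{prop}

\begin{proof}
For $U=V$ we have $G_U=G_\mu$, and Lemma~\ref{lem:asymptotic} applies. We pass from $V$ to $U$ by repeatedly deleting, from the current subtree $U'$, a vertex $w\notin U$ with no child in $U'$. In a term of $G_{U'}$, the factors involving $\alpha_w$ or $x_w$ are
\[
\ee(\kappa\ip{\alpha_w,\alpha_{w^+}})\,g_w(\alpha_w;x_w,t).
\]
Here $g_w(\alpha_w)\in\calO$ by Proposition~\ref{prop:odd}. By Lemma~\ref{lem:integrate} we may replace it by $(\calH_wg_w)(\alpha_w;x_{w^+},t)$ without changing the images under $\calE^\nu$ and $|_p$. The sum over $\alpha_w$ is then $f_w(\alpha_{w^+};x_{w^+},t)$, and we obtain $G_{U'\setminus\{w\}}$.
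\end{proof}

\begin{cor}\label{cor:tame}
Suppose that all vertices are tame, and put $g=\sum_{\alpha\in\bar A_u}g_u(\alpha)\in\calO$. Then for every $\nu$,
\[
E^\nu_t[G_\mu]\sim(\calH_ug)(0,t)\in\bbC[[t]].
\]
The constant term of this series is $g(0,0)=\lim_{s\to0}G_\mu(s\,p\rho)$.
\end{cor}

\begin{proof}
We have $G_{\{u\}}=g(x_u,t)$. Apply Proposition~\ref{prop:prune}, and then Lemma~\ref{lem:integrate} with $w=u$ and $h=1$.
\end{proof}

\subsection{Proof of the Limit Formulae}
In the settings (A)--(C) we have $\gcd(r,ad_\gamma)=1$. So $v$ is $\gamma$-critical if and only if $\chi_\gamma(m_v)=1$, and $\Gamma_w$ is $\gamma$-critical if and only if $w\notin U_{\chi_\gamma}$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $\calT(M,\omega)\neq0$, formula \eqref{eq:order} and Lemma~\ref{lem:count} show that all the numbers $N_v$ vanish, for every $\chi_\gamma$. Let $v$ be $\gamma$-critical. If $v\in U_{\chi_\gamma}$, it has $\deg v-2$ children outside $U_{\chi_\gamma}$, by Lemma~\ref{lem:count}. If $v\notin U_{\chi_\gamma}$, all its $\deg v-1$ children lie outside. Thus every vertex is tame.

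By Proposition~\ref{prop:integral} and Corollary~\ref{cor:tame},
\[
\calT(M,\omega)\,\widehat Y_r^\nu(M,\omega;\tau)\sim\lambda\,\calT(M,\omega)\,(\calH_ug)(0,-i\tau).
\]
This is a power series in $\tau$ which does not depend on $\nu$. Its constant term is $\lambda\calT(M,\omega)\lim_{s\to0}G_\mu(s\,p\rho)$, which equals $Z_r(M,\omega)$ by Proposition~\ref{prop:CGP}. Taking the mean over $\nu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
There is one positive root $\gamma$, and $\ip{\gamma,x_v}=x_v$. Put $\chi=\chi_\gamma$ and $U=U_\chi$. Then $N=N(\chi)$, and the first claim follows from \eqref{eq:order}. By the same formula,
\[
\calT^*\coloneqq\lim_{s\to0}\calT(s)\prod_v(sp_v)^{-N_v}
\]
exists and is non-zero. It does not depend on $r$.

The vertices outside $U$ are tame, so Proposition~\ref{prop:prune} applies. Consider the bracket indexed by $v$ in \eqref{eq:GU}. If $D(\kappa\alpha_v)\neq0$, it is a power series. Otherwise $\chi(m_v)=1$, and the bracket contains $\deg v-2-N_v$ factors $f_w$. Each is odd in $x_v$, by \eqref{eq:fixed} and Proposition~\ref{prop:odd}. So the bracket has a pole of order at most $N_v$, and
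\[
G_U=J(x,t)\prod_vx_v^{-N_v}
\]
for a power series $J$. Propositions~\ref{prop:integral}, \ref{prop:CGP} and \ref{prop:prune} now give
\[
\lim_{\tau\to0}t^{N/2}\,\widehat Y^\nu_r=\lambda J(0,0)\,E^\nu_1\Bigl[\prod_vx_v^{-N_v}\Bigr],\qquad Z_r(M,\omega)=\lambda J(0,0)\,r^N\calT^* .
\]
This proves the limit formula, with $C_\nu=E^\nu_1[\prod_vx_v^{-N_v}]/\calT^*$.

It remains to show that $C_\nu\neq0$. Let $I=\{v:N_v>0\}$. For $v\in I$ and $x\in\Upsilon_\nu$,
\[
x_v^{-N_v}=\frac{(-\pi i\nu_v)^{N_v}}{(N_v-1)!}\int_0^\infty y^{N_v-1}e^{\pi i\nu_vx_vy}\,dy .
\]
Fubini's theorem and \eqref{eq:Gauss} yield
\begin{equation}\label{eq:Cnu}
C_\nu=\frac1{\calT^*}\prod_{v\in I}\frac{(-\pi i\nu_v)^{N_v}}{(N_v-1)!}\int_{\R_{>0}^I}\exp\Bigl(\frac\pi2\sum_{v,w\in I}\nu_v\nu_w(B^{-1})_{vw}\,y_vy_w\Bigr)\prod_{v\in I}y_v^{N_v-1}\,dy ,
\end{equation}
where the integral is $1$ if $I$ is empty. The integrand is positive, so $C_\nu\neq0$.
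\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is setting (A) of Theorem~\ref{thm:general}. For (2) we only need to check the example. Call the central vertex $0$, and let $u$ be a leaf. The matrix $B$ is negative definite because $2>3\cdot\frac13$. We have $B\tilde\omega=(2,-2,-2,-2)\in2\Z^V$, so $\omega$ is a cohomology class. Since $N=1$, the torsion vanishes.

Let $r\geq3$ be odd. We apply Proposition~\ref{prop:CGP} with $\bar A_0=\{1-r,3-r,\dots,r-1\}$, noting that $\sfd(\alpha)=\sin(\pi\alpha/r)/\sin(\pi\alpha)$. As $s\to0$, the factor $\sfd(\alpha_0+sp_0)^{-1}$ tends to $r$ if $\alpha_0=0$, and to $0$ for the other elements of $\bar A_0$. The factors of the leaves are continuous. Since $|\lambda|=r^{-2}$, we get
\[
|Z_r(M,\omega)|=\frac{|\Sigma|^3}r,\qquad\Sigma=\sum_{k\bmod r}\sfd\bigl(2k+\tfrac23\bigr)\,\ee\bigl(-3(k+\tfrac13)^2/r\bigr).
\]
Expanding the sine gives
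\[
i\sqrt3\,\Sigma=S_1-\ee\Bigl(-\frac2{3r}\Bigr)S_3,\qquad S_c\coloneqq\sum_{k\bmod r}\ee\Bigl(-\frac{3k^2+ck}r\Bigr).
\]

Suppose that $3\mid r$. The shift $k\mapsto k+r/3$ multiplies $S_1$ by $\ee(-1/3)$, so $S_1=0$. The sum $S_3$ is three times a Gauss sum of odd modulus $r/3$, so $|S_3|=\sqrt{3r}$.

Suppose that $3\nmid r$. Then $|S_3|=\sqrt r$. Choose integers $j,m$ with $3j=1+mr$, so that $3\nmid m$. The shift $k\mapsto k+j$ gives
\[
S_1=\ee(-2j/r)S_3=\ee\Bigl(-\frac{2m}3\Bigr)\ee\Bigl(-\frac2{3r}\Bigr)S_3,
\]
and $|\ee(-2m/3)-1|=\sqrt3$.

In both cases $|\Sigma|=\sqrt r$, and hence $|Z_r(M,\omega)|=\sqrt r$.
\end{proof}

\begin{rem}\label{rem:finite}
The counterexample does not depend on how the torsion is normalized. The group $\pi_1(M)$ maps onto the Euclidean $(3,3,3)$ triangle group. This group acts on $\bbC$ by affine maps with linear part $\chi$ and without a global fixed point, so $H^1(M,\bbC_\chi)\neq0$.

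Nor is the vanishing torsion offset by a divergent GPPV series. The function on $\delta+\Lambda^V$ which equals $\ee(-\kappa\ip{\ell,B^{-1}\ell}/2)$ on $\frs$ and vanishes elsewhere is periodic. It is therefore a finite combination of functions $\ee(\ip{\ell,y})$ with $y\in\frh^V$. At $q=\ee(\tau+\kappa)$, the series $q^{-\Delta}\widehat Z^\nu_\frs$ is the same combination of the integrals $E^\nu_t[F(y+x)]$. In the example, the only term of negative degree in $F(y+x)$ is a multiple of $1/x_0$, and $E^{-\nu}_t[1/x_0]=-E^\nu_t[1/x_0]$. By Lemma~\ref{lem:asymptotic}, every $\widehat Z_\frs$ has a finite limit. In general $C_{-\nu}=(-1)^NC_\nu$, which is why Theorem~\ref{thm:degenerate} is stated for a single $\nu$.
\end{rem}

\subsection{The WRT Invariants}
Let $r$ be as in Theorem~\ref{thm:WRT}, and take $a=1$. Then $r\Lambda^\vee\subset\Lambda$, and the lattice $r\Lambda^\vee$ is even for the form $\ip{\,,}/r$. Put $X=P/r\Lambda^\vee$, and call $\alpha\in P$ \emph{regular} if $D(\alpha/r)\neq0$.

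We recall the modular data from \cite[Section 3.3]{BK}. After a shift by $\rho$, the simple objects are indexed by the weights in the open fundamental alcove of $W\ltimes r\Lambda^\vee$. These weights represent the orbits of regular weights, and those orbits are free. The dimension, the twist and the Hopf link invariant are
\[
\frac{D(\alpha/r)}{D(\rho/r)},\qquad\ee\Bigl(\frac{|\alpha|^2-|\rho|^2}{2r}\Bigr),\qquad\frac1{D(\rho/r)}\sum_{w\in W}\det(w)\,\ee\Bigl(\frac{\ip{w\alpha,\beta}}r\Bigr).
\]
Let $\{L\}$ be the sum of the colored invariants of $L$, weighted by the dimensions of the colors. Then $\WRT^\frg_k(M)=\{L\}/\{O\}^{|V|}$, where $O$ is the unknot with framing $-1$.

We also use Milgram's formula \cite[Appendix 4]{MH}. For an even negative definite lattice $Y$ of rank $m$ with dual $Y'$, it states that $\sum_{\beta\in Y'/Y}\ee(\beta\cdot\beta/2)=\ee(-m/8)|Y'/Y|^{1/2}$. Apply it to $(r\Lambda^\vee)^V$ with the form $\ip{\cdot,B\,\cdot}/r$, whose dual is $B^{-1}P^V$, and to the special case $B=(-1)$. We obtain
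\begin{equation}\label{eq:Milgram}
\mathcal G\coloneqq\sum_{\alpha\in X}\ee\Bigl(-\frac{|\alpha|^2}{2r}\Bigr)\neq0,\qquad\sum_{\beta\in B^{-1}P^V/(r\Lambda^\vee)^V}\theta(\beta)=|\det B|^{n/2}\,\mathcal G^{|V|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:WRT}]
Let $\Sigma_\Gamma$ be the sum of $\theta(\alpha)F(\alpha/r)$ over the $\alpha\in X^V$ all of whose components are regular.

We first express the invariant through $\Sigma_\Gamma$. The summand of $\{L\}$ is a product. Each vertex contributes the dimension to the power $2-\deg v$ and the twist to the power $B_{vv}$, and each edge contributes a Hopf link invariant. This product is invariant under $W\ltimes r\Lambda^\vee$ at each vertex. So we may sum over all regular elements of $X^V$ and divide by $|W|^{|V|}$. Expanding the edge factors gives $|W|^{|V|-1}$ sums. Since $\Gamma$ is a tree, substitutions $\alpha_v\mapsto w_v\alpha_v$ turn each of them into $\Sigma_\Gamma$; the signs from the edges cancel those from $F$. Thus
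\[
\{L\}=|W|^{-1}D(\rho/r)^{-|V|-1}\,\ee(-|\rho|^2\tr B/2r)\,\Sigma_\Gamma .
\]
For $B=(-1)$, expanding $D^2$ and completing the square gives $\Sigma_\Gamma=\mathcal G\,|W|\,\ee(|\rho|^2/r)D(\rho/r)$. So $\{O\}=\mathcal G\,\ee(3|\rho|^2/2r)/D(\rho/r)$, and
\begin{equation}\label{eq:WRT}
\WRT^\frg_k(M)=\frac{\ee(\Delta/r)\,\Sigma_\Gamma}{|W|\,D(\rho/r)\,\mathcal G^{|V|}} .
\end{equation}

Next let $\mu\in P^V$ and choose any root $u$. Every vertex is $\gamma$-critical for every $\gamma$, so every vertex is tame. Let $\alpha\in A_w$ be non-regular. If $w\neq u$, then $g_w(\alpha;0,0)=0$ by \eqref{eq:fixed} and Proposition~\ref{prop:odd}(2). The same holds for $w=u$, because each of the $\deg u$ factors $f_v$ in \eqref{eq:g} is divisible by $D(\kappa\alpha+x)$. Setting $x=t=0$ in \eqref{eq:g} and \eqref{eq:f} and unwinding the recursion, we see that $g(0,0)$ is the sum of $\theta(\alpha)F(\alpha/r)$ over the $\alpha\in\bar A$ with regular components.

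Now apply Proposition~\ref{prop:integral} and Corollary~\ref{cor:tame}, sum over $\mu\in(P/\Lambda)^V$, divide by $|\Lambda^\vee/\Lambda|^{|V|}$ and take the mean over $\nu$. The result is
\begin{equation}\label{eq:WRTlimit}
\lim_{\tau\to0}\sum_\frs c(\frs)\,\widehat Z_\frs(M;\ee(\tau+1/r))=\ee(\Delta/r)\,\Sigma_\Gamma,\qquad c(\ell)\coloneqq\sum_{\alpha\in X^V}\theta(\alpha+B^{-1}\ell).
\end{equation}

Finally, $c$ is a function on the group $P^V/BP^V$ of order $|\det B|^n$. The characters of this group are $\ell\mapsto\ee(-\ip{y,B^{-1}\ell})$, with $y\in(\Lambda^\vee)^V/B(\Lambda^\vee)^V$. The corresponding Fourier coefficient of $c$ is
\[
|\det B|^{-n}\sum_{\beta\in B^{-1}P^V/(r\Lambda^\vee)^V}\theta(\beta)\,\ee(\ip{y,\beta})=|\det B|^{-n/2}\,\mathcal G^{|V|}\,\ee\Bigl(-\frac r2\ip{y,B^{-1}y}\Bigr),
\]
by the shift $\beta\mapsto\beta-rB^{-1}y$ and \eqref{eq:Milgram}. Inserting the Fourier expansion of $c$ in \eqref{eq:WRTlimit} and comparing with \eqref{eq:WRT} proves the theorem.
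\end{proof}

\end{document}
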